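\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Keff}{\mathcal{K}_2^{\mathrm{eff}}}
\newcommand{\OCK}{\omega_1^{\mathit{CK}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ordinal analysis of Kleene's models]
{A short proof of the ordinal analysis of Kleene's models}
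\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafer and Terwijn attached to each partial combinatory algebra (pca) a transfinite hierarchy of extensionality relations. They proved that it closes at $\OCK$ in Kleene's first model and at $\omega_1$ in Kleene's second model, and they located the relations of the first model exactly in the hyperarithmetical hierarchy. We give short, self-contained proofs of these results. We read the relations as bounds on the height of a tree, and we obtain hardness at all infinite levels from a single proof search.
\end{abstract}


\maketitle

\section{Introduction}

A partial combinatory algebra (pca) is an abstract model of computation in which every element serves both as a program and as an input. The notion goes back to Feferman~\cite{Feferman}, and it underlies much of realizability theory, see van Oosten~\cite{vanOosten} and Longley and Normann~\cite{LN}. The basic examples are Kleene's first model $\K_1$, on the natural numbers, and his second model $\K_2$, on Baire space.

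Two different elements of a pca may agree on all arguments. Shafer and Terwijn~\cite{ST} iterated this kind of agreement to obtain a relation $\sim_\alpha$ for each ordinal $\alpha$, and they studied the stage $\ord(\A)$ at which the iteration stops in a pca $\A$. Their main results are the following.

\begin{theorem}[Shafer and Terwijn~\cite{ST}]\label{thm:main}\
\begin{enumerate}[(i)]
\item $\ord(\K_1)=\OCK$ and $\ord(\K_2)=\omega_1$.
\item Let $0<\alpha<\OCK$, and write $\alpha=\omega\beta+n$ with $n<\omega$. The relation $\sim_\alpha$ on $\K_1$ is $\Sigma^0_{1+2\beta}$-complete if $n=0$, and it is $\Pi^0_{1+2\beta+1}$-complete if $n>0$.
\end{enumerate}
\end{theorem}

In~\cite{ST} the level in (ii) is written $1+F(\alpha)$. There $F(0)=0$, $F(\omega\beta+n)=F(\omega\beta)+1$ for $0<n<\omega$, and $F(\lambda)=\sup_{\alpha<\lambda}(F(\alpha)+1)$ for limit $\lambda$. Since $\sup_{\gamma<\beta}(2\gamma+2)=2\beta$, induction gives $F(\omega\beta)=2\beta$, so the two statements agree.

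Most of the work in~\cite{ST} goes into (ii), whose proof takes fifteen lemmas. At the infinite levels, that proof constructs an infinite disjunction operation on hereditarily total indices and iterates it by effective transfinite recursion. We need neither the operation nor this recursion. We write down the search tree of a sentence, bound its height by one ordinary induction, and convert the tree into a term at the very end. The finite levels still need a separate argument (see Remark~\ref{rem:gap}), but it becomes a single short induction starting at $\Sigma^0_1$. For (i), both upper bounds follow from one lemma about trees, so we use neither closure theorems for inductive operators nor embeddings of pca's.

Several ingredients come from earlier work. The tree on which two terms disagree occurs in~\cite[Lemma~5.6]{ST}, where it gives a second proof of $\ord(\K_1)\leq\OCK$, and our coding of trees by terms is a variant of that in~\cite[Theorem~5.7]{ST}. At the finite levels we keep the idea of~\cite[Section~6]{ST} of attaching longer delays to larger witnesses. Our lower bound for $\K_2$ follows the direct construction sketched in the proof of~\cite[Theorem~9.1]{ST}. The correspondence between tree rank $\omega\beta$ and the class $\Sigma^0_{2\beta}$ is also known. It is implicit in Greenberg, Montalb\'an, and Slaman~\cite{GMS}; see Lempp~\cite{Lempp} and Westrick~\cite{Westrick} for related ranks. We prove what we need of it directly, with a form of Sch\"utte's deduction chains~\cite{Schutte}. Finally, Lemma~\ref{lem:bound} is a classical boundedness theorem, and its proof is the Kunen--Martin argument, cf.\ Kechris~\cite[Section~31]{Kechris}. No result of~\cite{ST} is assumed.

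Section~\ref{sec:prelim} recalls the two models, Section~\ref{sec:higher} translates the relations $\sim_\alpha$ into heights of trees, and Section~\ref{sec:ordinal} contains the background on ordinals and infinitary sentences. Section~\ref{sec:K1} computes $\ord(\K_1)$. Sections~\ref{sec:arith} and~\ref{sec:hyp} prove Theorem~\ref{thm:main}(ii), and Section~\ref{sec:K2} computes $\ord(\K_2)$.

We write $\Phi_e$ for the partial computable function with index $e$, and $\omega_1^z$ for the least ordinal that is not computable in $z$. Completeness refers to many-one reducibility. Sums and products are those of ordinal arithmetic, so that $1+2\beta=2\beta$ for infinite $\beta$. The empty string is $\epsilon$, concatenation is written $\sigma\cat\tau$, and $x\restr k$ consists of the first $k$ values of $x$.

\section{Preliminaries on pca's}\label{sec:prelim}

Let $\A$ be a set with a partial binary operation, called application and written $ab$ or $a\cdot b$, with brackets associated to the left. The \emph{closed terms} are the expressions built from elements of $\A$ by application. Evaluation is strict, so a term with an undefined subterm is undefined. We write $t\da$ if $t$ has a value and $t\ua$ otherwise, and $s\simeq t$ if $s$ and $t$ have the same value or both have none. For a finite sequence $\sigma=(x_1,\dots,x_n)$ from $\A$, we abbreviate $tx_1\cdots x_n$ to $t\sigma$. The structure $\A$ is a \emph{pca} if there are $K,S\in\A$ with $Kab\simeq a$, $Sab\da$, and $Sabc\simeq ac(bc)$ for all $a,b,c\in\A$.

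The model $\K_1$ is $\omega$ with $e\cdot x\simeq\Phi_e(x)$. Its closed terms are coded by numbers. The model $\K_2$ has domain $\omega^\omega$, and we use only two properties of its application, cf.~\cite[Section~3.2.1]{LN}.
\begin{itemize}
\item There is a Turing functional that computes $fg$ from $f$ and $g$, and $fg\da$ exactly when its output is total.
\item For every Turing functional $\Psi$ and oracle $z$, there is an $f$, computable from $z$ uniformly in $\Psi$, such that $fg\simeq\Psi(z,g)$ for all $g$. Here too a non-total output counts as undefined.
\end{itemize}
In either model, $\bot$ denotes a fixed undefined closed term.

\section{Higher extensionality and trees}\label{sec:higher}

\begin{definition}[\cite{ST}]
For closed terms $s$ and $t$ over a pca $\A$, let
\begin{align*}
s\sim_0 t &\iff s\simeq t,\\
s\sim_{\alpha+1}t &\iff \forall x\in\A\;\; sx\sim_\alpha tx,\\
s\sim_\lambda t &\iff \exists\alpha<\lambda\;\; s\sim_\alpha t \qquad\text{for limit $\lambda$.}
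\end{align*}
The union of these relations is denoted by $\approx$. The \emph{closure ordinal} $\ord(\A)$ is the least $\alpha$ with ${\sim_\alpha}={\sim_{\alpha+1}}$.
\end{definition}

A \emph{tree} on a set $A$ is a set $T\subseteq A^{<\omega}$, possibly empty, that is closed under initial segments. We give every $\sigma\in A^{<\omega}$ a \emph{height} $h_T(\sigma)$. If $\sigma$ lies on an infinite path through $T$, its height is a symbol $\infty$ that exceeds all ordinals. Otherwise it is defined by well-founded recursion:
\begin{equation}\label{eq:height}
h_T(\sigma)=
\begin{cases}
0 & \text{if $\sigma\notin T$},\\
\bigl(\sup_{x\in A}h_T(\sigma\cat x)\bigr)+1 & \text{if $\sigma\in T$}.
\end{cases}
\end{equation}
With the convention $\infty+1=\infty$, this equation holds for all $\sigma$. Put $h(T)=h_T(\epsilon)$. Note that a height is never a limit ordinal. Also, induction on $n<\omega$ using \eqref{eq:height} gives
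\begin{equation}\label{eq:steps}
h_T(\sigma)\leq\alpha+n \iff h_T(\sigma\cat\tau)\leq\alpha\text{ for all $\tau\in A^n$}.
\end{equation}

\begin{definition}
The \emph{disagreement tree} of a pair $(s,t)$ of closed terms is
\[
D(s,t)=\{\sigma\in\A^{<\omega}: s\sigma\not\simeq t\sigma\}.
\]
The \emph{height} $h(s,t)$ of the pair is the height of this tree.
\end{definition}

This is a tree because $s\sigma\simeq t\sigma$ implies $s\sigma x\simeq t\sigma x$. By \eqref{eq:height},
\begin{equation}\label{eq:pair}
h(s,t)=\Bigl(\sup_{x\in\A}h(sx,tx)\Bigr)+1\qquad\text{whenever $s\not\simeq t$.}
\end{equation}

\begin{lemma}\label{lem:height}
In every pca, $s\sim_\alpha t$ if and only if $h(s,t)\leq\alpha$. Moreover, $\ord(\A)$ is the supremum of the heights $h(s,t)$ other than $\infty$.
\end{lemma}

\begin{proof}
The relations $h(s,t)\leq\alpha$ satisfy the recursion that defines $\sim_\alpha$. This is clear at $0$, it follows from \eqref{eq:steps} at successors, and it holds at limits because no height is a limit ordinal. For the second statement, observe that once ${\sim_\alpha}={\sim_{\alpha+1}}$, all later relations equal $\sim_\alpha$ by induction. Hence ${\sim_\alpha}={\sim_{\alpha+1}}$ if and only if every height other than $\infty$ is at most $\alpha$.
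\end{proof}

In particular, the relations $\sim_\alpha$ increase with $\alpha$, and $s\approx t$ if and only if $D(s,t)$ is well-founded.

\section{Constructive ordinals and infinitary sentences}\label{sec:ordinal}

We use two textbook facts, for which see Sacks~\cite{Sacks}. First, the heights of the $z$-computable well-founded trees on $\omega$ form a cofinal subset of $\omega_1^z$. Second, by Kleene's normal form, every $\Sigma^1_1(z)$ set $D$ of finite sequences from $\omega^\omega$ can be written as
\begin{equation}\label{eq:normal}
(x_1,\dots,x_i)\in D\iff\exists y\in\omega^\omega\;\forall k\;\;R(x_1\restr k,\dots,x_i\restr k,y\restr k)
\end{equation}
with $R$ computable in $z$. Likewise, every $\Pi^1_1$ subset of $\omega$ has the form $\{e:T_e\text{ is well-founded}\}$ for a uniformly computable sequence of trees $T_e$.

\begin{lemma}\label{lem:bound}
If $D$ is a well-founded $\Sigma^1_1(z)$ tree on $\omega$ or on $\omega^\omega$, then $h(D)<\omega_1^z$.
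\end{lemma}

\begin{proof}
Identifying numbers with constant functions, we may assume that $D$ is given by \eqref{eq:normal}. Define a tree $U$ whose nodes at level $n$ are the tuples $(u_1,v_1,\dots,u_n,v_n)$ of strings in $\omega^n$ such that
\[
R(u_1\restr k,\dots,u_i\restr k,v_i\restr k)\qquad\text{for all $1\leq i\leq n$ and $k\leq n$.}
\]
The parent of a node is obtained by deleting $u_n$, $v_n$, and the last entry of each remaining string. After coding, $U$ is a $z$-computable tree on $\omega$. An infinite path through $U$ would give $x_1,y_1,x_2,y_2,\ldots\in\omega^\omega$ such that $y_i$ witnesses $(x_1,\dots,x_i)\in D$ for every $i$. So $U$ is well-founded.

Choose a witness $y_\sigma$ in \eqref{eq:normal} for each $\sigma\in D$, and send $\sigma=(x_1,\dots,x_n)\in D$ to the node of $U$ with $u_i=x_i\restr n$ and $v_i=y_{\sigma\restr i}\restr n$. This map takes the root to the root and children to children. By induction it does not decrease heights, so $h(D)\leq h(U)<\omega_1^z$.
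\end{proof}

As in~\cite{ST}, the classes $\Sigma^0_\xi$ and $\Pi^0_\xi$ are defined by computable infinitary formulas, cf.\ Ash and Knight~\cite[Chapter~7]{AK}. For finite $\xi>0$, finitary formulas define the same sets. By a \emph{sentence} we mean an index for a formula together with values for its free variables. An \emph{atom} is a $\Sigma^0_0$, or equivalently $\Pi^0_0$, sentence. We can recognize atoms from their indices and compute their truth values. For $\xi>0$, a $\Sigma^0_\xi$ sentence is a c.e.\ disjunction of sentences $\exists\bar x\,\psi$, where each $\psi$ is $\Pi^0_\eta$ for some $\eta<\xi$. The $\Pi^0_\xi$ sentences are defined dually. We count a $\Sigma^0_\eta$ sentence as $\Sigma^0_\xi$ for all $\xi\geq\eta$, and we say \emph{$\Sigma$-sentence} when the level is not specified.

Replace the outer quantifiers of a non-atomic $\Sigma$-sentence $\varphi$ by their numerical instances, and insert a false atom at each idle stage of the enumeration. This presents $\varphi$ as the disjunction of a computable sequence $\varphi_0,\varphi_1,\dots$ of $\Pi$-sentences of lower level. Dually, a non-atomic $\Pi$-sentence $\varphi$ is the conjunction of a computable sequence of $\Sigma$-sentences $\varphi_i$ of lower level. For an atom $\varphi$, put $\varphi_i=\varphi$. Thus from any $\Sigma$-sentence $\varphi$ we can compute $\Sigma$-sentences $\varphi_{i,j}=(\varphi_i)_j$ with the following properties.
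\begin{enumerate}[label=(S\arabic*)]
\item\label{it:truth} $\varphi$ is equivalent to $\bigvee_i\bigwedge_j\varphi_{i,j}$.
\item\label{it:level} If $\varphi$ is $\Sigma^0_{2\beta}$ and not an atom, then for each $i$ there is a $\gamma<\beta$ such that $\varphi_{i,j}$ is $\Sigma^0_{2\gamma}$ for all $j$.
\end{enumerate}
For~\ref{it:level}, note that the level of $\varphi_i$ is below $2\beta$, so it is $2\gamma$ or $2\gamma+1$ for some $\gamma<\beta$.

\section{Ordinal analysis of $\K_1$}\label{sec:K1}

Every computable tree is a disagreement tree in $\K_1$.

\begin{lemma}\label{lem:realize}
From an index for a computable tree $T$ on $\omega$, we can compute a closed term $t_T$ over $\K_1$ with $D(t_T,\bot)=T$.
\end{lemma}

\begin{proof}
Write $\code{\sigma}$ for the number coding the string $\sigma$. By the recursion theorem, we can find, uniformly in $T$, an $e$ such that $\Phi_e(\code{\sigma})$ is undefined if $\sigma\notin T$, and is an index for $x\mapsto\Phi_e(\code{\sigma\cat x})$ if $\sigma\in T$. Then $e\cdot\code{\sigma}\cdot x\simeq e\cdot\code{\sigma\cat x}$ for all $\sigma$ and $x$, both sides being undefined if $\sigma\notin T$. So the term $t_T=e\cdot\code{\epsilon}$ satisfies $t_T\sigma\simeq e\cdot\code{\sigma}$, and this is defined exactly when $\sigma\in T$.
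\end{proof}

\begin{theorem}\label{thm:K1}
$\ord(\K_1)=\OCK$, and the relation $\approx$ on the closed terms over $\K_1$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
The relation $\simeq$ is a Boolean combination of c.e.\ relations, so the trees $D(s,t)$ are uniformly arithmetical. By Lemma~\ref{lem:bound}, their heights other than $\infty$ lie below $\OCK$. By Lemma~\ref{lem:realize}, these heights are cofinal in $\OCK$. Hence $\ord(\K_1)=\OCK$ by Lemma~\ref{lem:height}. The relation $s\approx t$ says that $D(s,t)$ is well-founded, so it is $\Pi^1_1$. The map $T\mapsto(t_T,\bot)$ shows that it is $\Pi^1_1$-hard.
\end{proof}

\section{Arithmetical complexity in $\K_1$}\label{sec:arith}

In this section and the next, a \emph{pair} is a pair of closed terms over $\K_1$. We need just one operation on pairs.

\begin{lemma}\label{lem:sup}
From $n\geq1$ and an index for a computable sequence of pairs $(P_j)_{j\in\omega}$, we can compute a pair $Q$ of elements of $\K_1$ with
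\[
h(Q)=\Bigl(\sup_j h(P_j)\Bigr)+n.
\]
\end{lemma}

\begin{proof}
Let $P_j=(s_j,t_j)$. By the S-m-n theorem and padding, compute indices $a\neq b$ with $aj\simeq s_j$ and $bj\simeq t_j$ for all $j$. By \eqref{eq:pair}, the pair $(a,b)$ works for $n=1$. Applying this construction to a constant sequence adds $1$ to the height, so $n-1$ further applications give the general case.
\end{proof}

\begin{lemma}\label{lem:finite}
From $k,n\in\omega$ and a finitary $\Sigma^0_{2k+1}$ sentence $\varphi$, we can compute a pair $P_k(\varphi,n)$ whose height is
\begin{itemize}
\item at most $\omega k$ if $\varphi$ is true, and
\item exactly $\omega k+n+1$ if $\varphi$ is false.
\end{itemize}
\end{lemma}

\begin{proof}
We use recursion on $k$. For $k=0$, let $T$ be the tree of all strings of length at most $n$, which has height $n+1$. Let $e$ be a program that searches for a witness to $\varphi$ and then evaluates $t_T$. The disagreement tree of $P_0(\varphi,n)=(t_T,\,e\cdot0)$ is empty if $\varphi$ is true, and it is $T$ if $\varphi$ is false.

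For $k+1$, write $\varphi$ as $\exists i\,\forall j\,\psi(i,j)$, where $\psi$ is $\Sigma^0_{2k+1}$. We may assume that the set of witnesses $i$ is closed upward. To arrange this, replace $\psi(i,j)$ by $(\exists p\leq i)\,\psi(p,(j)_p)$, where $j$ is read as a tuple $((j)_0,\dots,(j)_i)$. Now use Lemma~\ref{lem:sup} to compute a pair $P_{k+1}(\varphi,n)$ of height $\delta+n+1$, where
\[
\delta=\sup_{i,j}\,h\bigl(P_k(\psi(i,j),i)\bigr).
\]
The height with index $(i,j)$ in this supremum is at most $\omega k+i+1$. If $\varphi$ is false, then for every $i$ some $j$ attains this bound, so $\delta=\omega(k+1)$, as required. If $\varphi$ is true with witness $i_0$, then all heights with $i\geq i_0$ are at most $\omega k$. Hence $\delta\leq\omega k+i_0$ and $\delta+n+1<\omega(k+1)$.
\end{proof}

\section{Hyperarithmetical complexity in $\K_1$}\label{sec:hyp}

The upper bounds come from unfolding the definition.

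\begin{lemma}\label{lem:upper}
Let $\beta<\OCK$. The relation $\sim_{\omega\beta}$ is $\Sigma^0_{1+2\beta}$ if $\beta>0$, and $\sim_{\omega\beta+n}$ is $\Pi^0_{1+2\beta+1}$ for $0<n<\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height} and \eqref{eq:steps},
\begin{align*}
s\sim_{\omega\beta}t&\iff\bigvee_{\gamma<\beta}\;\bigvee_{0<n<\omega}s\sim_{\omega\gamma+n}t\qquad\text{for $\beta>0$},\\
s\sim_{\omega\beta+n}t&\iff\bigwedge_{\sigma\in\omega^n}s\sigma\sim_{\omega\beta}t\sigma.
\end{align*}
The predecessors of an ordinal notation are uniformly c.e., so these equivalences define the required formulas by effective transfinite recursion on a notation for $\beta$, uniformly in $n$. For $\beta=0$, the second formula is $\Pi^0_2$ because $\simeq$ is $\Pi^0_2$. For $\beta>0$, the first formula is $\Sigma^0_{1+2\beta}$ because $1+2\gamma+1<1+2\beta$ for $\gamma<\beta$, and then the second is $\Pi^0_{1+2\beta+1}$.
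\end{proof}

For hardness, we form the tree of attempts to refute a sentence. An attempt keeps a list of sentences that it claims to be false. At step $\la m,i\ra$ it must name a conjunct of the $i$th disjunct of the $m$th sentence and add it to the list. The attempt fails when it lists a true atom.

\begin{lemma}\label{lem:search}
From a $\Sigma$-sentence $\varphi$, we can compute an index for a computable tree $T$ on $\omega$ such that
\begin{itemize}
\item $h(T)\leq\omega\beta$ if $\varphi$ is true and $\Sigma^0_{2\beta}$, and
\item $h(T)=\infty$ if $\varphi$ is false.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a computable bijection $\la\cdot,\cdot\ra\colon\omega\times\omega\to\omega$ with $m\leq\la m,i\ra$. The \emph{list} of a string $\sigma$ of length $\ell$ consists of the $\Sigma$-sentences $\psi^0,\dots,\psi^\ell$ given by
\[
\psi^0=\varphi,\qquad\psi^{k+1}=(\psi^m)_{i,\sigma(k)}\quad\text{for $k=\la m,i\ra<\ell$}.
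\]
Let $T$ be the set of strings whose lists contain no true atom. Extending a string extends its list, so $T$ is a tree, and it is computable uniformly in $\varphi$.

Suppose that $\sigma$ has length $\la m,i\ra$ and lists only false sentences. By~\ref{it:truth}, $(\psi^m)_{i,j}$ is false for some $j$, and then $\sigma\cat j$ also lists only false sentences. So if $\varphi$ is false, then $T$ has an infinite path. The bound for true $\varphi$ is the case $\sigma=\epsilon$ of the following claim.

\begin{claim*}
If the list of $\sigma$ contains a true $\Sigma^0_{2\beta}$ sentence, then $h_T(\sigma)\leq\omega\beta$.
\end{claim*}

We prove this by induction on $\beta$. Let $\psi^m$ be the true sentence. If it is an atom, then $h_T(\sigma)=0$. Otherwise, by~\ref{it:truth} and~\ref{it:level}, there are $i$ and $\gamma<\beta$ such that $(\psi^m)_{i,j}$ is true and $\Sigma^0_{2\gamma}$ for every $j$. Let $k=\la m,i\ra$. For every $\tau$ of length $k+1$, the entry $\psi^{k+1}$ in the list of $\sigma\cat\tau$ is one of these sentences, so $h_T(\sigma\cat\tau)\leq\omega\gamma$ by the induction hypothesis. By \eqref{eq:steps}, $h_T(\sigma)\leq\omega\gamma+k+1<\omega\beta$.
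\end{proof}

\begin{theorem}\label{thm:complexity}
Let $0<\omega\beta+n<\OCK$, where $n<\omega$. The relation $\sim_{\omega\beta+n}$ is $\Sigma^0_{1+2\beta}$-complete if $n=0$, and it is $\Pi^0_{1+2\beta+1}$-complete if $n>0$. This holds both on the closed terms and on the elements of $\K_1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, it suffices to prove hardness by reductions that produce pairs of elements. We take all sentences to be finitary when $\beta$ is finite. From a $\Sigma^0_{1+2\beta}$ sentence $\varphi$ we can compute a pair $P(\varphi)$ such that
\[
\varphi\text{ is true}\iff h(P(\varphi))\leq\omega\beta.
\]
Indeed, if $\beta$ is finite, take $P_\beta(\varphi,0)$ from Lemma~\ref{lem:finite}. If $\beta$ is infinite, then $1+2\beta=2\beta$, and we take $(t_T,\bot)$ for the tree $T$ of Lemma~\ref{lem:search}.

Suppose that $n=0$. Lemma~\ref{lem:sup}, applied to a constant sequence, gives a pair of elements $Q$ with $h(Q)=h(P(\varphi))+1$. As $\omega\beta$ is a limit ordinal and $h(P(\varphi))$ is not, $h(Q)\leq\omega\beta$ if and only if $\varphi$ is true.

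Suppose that $n>0$. A $\Pi^0_{1+2\beta+1}$ sentence is, uniformly, the conjunction of a computable sequence of $\Sigma^0_{1+2\beta}$ sentences $\varphi_j$. Lemma~\ref{lem:sup} gives a pair of elements $Q$ with $h(Q)=\bigl(\sup_j h(P(\varphi_j))\bigr)+n$. Then $h(Q)\leq\omega\beta+n$ if and only if every $\varphi_j$ is true.

In both cases, Lemma~\ref{lem:height} shows that passing from the sentence to $Q$ is the required reduction.
\end{proof}

\begin{remark}\label{rem:gap}
At the infinite levels, false sentences are sent to pairs of height $\infty$. No reduction of a $\Sigma^0_3$-complete set to $\sim_\omega$ can do this, which explains why Lemma~\ref{lem:finite} takes a different form. To see this, let $E(s,t)$ be the conjunction of the following conditions.
\begin{enumerate}[(a)]
\item For some $n$, there is no $\sigma\in\omega^n$ for which $s\sigma$ and $t\sigma$ are both defined and different.
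\item Whenever $s\sigma\ua$ or $t\sigma\ua$, there is an $n$ such that $s\sigma\tau\ua$ and $t\sigma\tau\ua$ for all $\tau\in\omega^n$.
\end{enumerate}
The relation $E$ is $\Pi^0_3$. If $s\sim_n t$ with $n$ finite, then this $n$ witnesses both conditions. If $E(s,t)$ holds, then $D(s,t)$ has no infinite path: along such a path one term would become undefined by (a), and then both would by (b). Thus ${\sim_\omega}\subseteq E\subseteq{\approx}$, and a reduction of the kind described would reduce a $\Sigma^0_3$-complete set to $E$.
\end{remark}

\section{Ordinal analysis of $\K_2$}\label{sec:K2}

The next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:K2}
$\ord(\K_2)=\omega_1$.
\end{theorem}

\begin{proof}
Let $s$ and $t$ be closed terms, and let $z$ be the join of the finitely many elements occurring in them. Composing the application functional with itself assigns a partial function to each subterm of $s\sigma$ and $t\sigma$, uniformly computably in $z$ and $\sigma$. A term is defined exactly when the functions assigned to all its subterms are total. Hence $D(s,t)$ is arithmetical in $z$. By Lemma~\ref{lem:bound}, $h(s,t)$ is either $\infty$ or less than the countable ordinal $\omega_1^z$. So $\ord(\K_2)\leq\omega_1$ by Lemma~\ref{lem:height}.

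For the reverse inequality, we construct for each $\alpha<\omega_1$ an element $f_\alpha$ with $h(f_\alpha,\bot)=\alpha+1$. Choose $f_0$ with $f_0g\ua$ for all $g$. For $\alpha>0$, list the ordinals below $\alpha$ as $\beta_0,\beta_1,\dots$, allowing repetitions. Using the oracle $\bigoplus_j f_{\beta_j}$, choose $f_\alpha$ with $f_\alpha g=f_{\beta_{g(0)}}$ for all $g$. By \eqref{eq:pair},
\[
h(f_\alpha,\bot)=\Bigl(\sup_{\beta<\alpha}(\beta+1)\Bigr)+1=\alpha+1.\qedhere
\]
\end{proof}

The same argument gives the result of~\cite{ST} that the pca $\Keff$ of computable elements of $\K_2$ has closure ordinal $\OCK$. Being computable is an arithmetical property, so the disagreement trees of $\Keff$ are arithmetical without parameters, and Lemma~\ref{lem:bound} gives the upper bound. For the lower bound, effective transfinite recursion makes $f_\alpha$ computable for each $\alpha<\OCK$, and the calculation of its height is unchanged when $g$ ranges over the computable functions.

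\end{document}
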